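\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\f}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bd}{\boldsymbol{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Dirac operators with interactions on star-graphs]{A short proof of the decomposition theorem for 2D Dirac operators with singular interactions on star-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

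\begin{document}

\begin{abstract}
Frymark and Lotoreichik decomposed the planar Dirac operator with Lorentz-scalar $\delta$-shell interactions on $N$ rays into half-line Dirac operators. They deduced that each deficiency index is half the number of eigenvalues of a spin-orbit operator in $(-1/2,1/2)$. We give a short, self-contained proof by reducing both the angular and the radial problem to a scalar first-order operator. The proof also covers the previously excluded confining strengths.

The same reduction identifies the deficiency indices with the number of negative eigenvalues of an explicit $N\times N$ matrix, and improves their upper bound from $N$ to the optimal $\lceil N/2\rceil$. The self-adjoint extensions, including the distinguished one, are recovered as well.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shell interactions for the Dirac operator were studied on a sphere by Dittrich, Exner and \v{S}eba~\cite{DES}, on smooth surfaces by Arrizabalaga, Mas and Vega~\cite{AMV}, and on smooth planar curves in~\cite{BHOP}. Corners can destroy self-adjointness on the natural $H^1$ domain. This was analyzed for infinite mass boundary conditions in~\cite{LO,CL}, and for shell interactions on curvilinear polygons in~\cite{PV,BPZ}. Vertices at which any number of edges meet were treated by Frymark and Lotoreichik~\cite{FL}, whose main theorem is the subject of this paper.

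To describe it, we use the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and write $\sigma\cdot x:=x_1\sigma_1+x_2\sigma_2$ and $\cD:=-i\sigma\cdot\nabla$. Given rays $\Gamma_1,\dots,\Gamma_N$ from the origin and real strengths $\tau_j$, the formal expression
\[
\cD+\sum_{j=1}^N\tau_j\sigma_3\delta_{\Gamma_j}
\]
is realized as an operator $\fD_N$ on piecewise $H^1$ spinors. Its angular part is called the spin-orbit operator $J_N$. For $\tau_j\ne\pm2$, it is shown in \cite[Theorem~3.7, Propositions~3.8 and~3.9]{FL} that $\fD_N$ is unitarily equivalent to an orthogonal sum of half-line Dirac operators with explicit domains, that it is closed and symmetric, and that
\[
n_\pm(\fD_N)=\frac12\sum_{|\la|<1/2}\dim\ker(J_N-\la)\le N.
\]

The proof in~\cite{FL} is the only one we know of. It obtains the self-adjointness of $J_N$ from the theory of momentum operators on graphs~\cite{E}. The symmetry of the spectrum and the structure of the kernel come from explicit eigenfunctions and transfer matrices. The domains and deficiency indices of the half-line operators rest on the theory of Dirac--Coulomb operators in~\cite{CP}, with an additional argument at the critical coupling $1/2$.

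We keep the separation of variables, which is part of the statement, and replace these ingredients by two observations. First, in a suitable moving frame the transmission conditions are diagonal and
\[
J_N\simeq\begin{pmatrix}0&A^*\\A&0\end{pmatrix},
\]
where $A$ is the scalar operator $-i\,d/d\te$ with jump conditions. This form gives self-adjointness and pairs the eigenfunctions. The pairing includes the kernel, because $A$ has index zero. Second, in the variable $\log r$ the radial expression $d/dr-\la/r$ has constant coefficients. One application of the Fourier transform then gives both its maximal domain and a norm identity. The identity proves closedness and, summed over the angular modes, identifies the domain of $\fD_N$. Only textbook facts about Hilbert and Sobolev spaces are needed, and the assumption $\tau_j\ne\pm2$ can be dropped.

The tools themselves are classical. The block form is that of supersymmetric quantum mechanics \cite[Chapter~5]{T}, and the logarithmic substitution is basic to the theory of corner problems~\cite{K}. The role of the interval $(-1/2,1/2)$ for first-order regular singular operators is known from Br\"uning and Seeley~\cite{BS}; see also~\cite{BDG,CP} for the half-line operators. The summed norm identity reads $\|\fD_Nu\|=\|\nabla u\|$. Versions of it for polygons and broken lines were obtained by boundary integration in \cite[Lemma~2.1]{PV} and \cite[Theorem~3.2]{FHL}. None of these results is used as an input.

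The scalar operator $A$ also shortens the examples. A Dirichlet-to-Neumann count, in the spirit of~\cite{F}, shows that $n_\pm(\fD_N)$ is the number of negative eigenvalues of an explicit $N\times N$ matrix. It follows that the largest possible index is $\lceil N/2\rceil$. This confirms two expectations stated in~\cite{FL}: the bound $N$ can be lowered, and arbitrarily large indices occur.

\subsection*{Structure of the paper}
Section~\ref{s-star} contains the entire proof of the decomposition and of the index formula, which are stated in Theorem~\ref{t-main}. The other two sections are consequences. Section~\ref{s-matrix} derives the matrix condition and the upper bound, and applies them to the examples of~\cite{FL}. Section~\ref{s-ext} describes the self-adjoint extensions.

\section{Singular interactions on a star-graph}\label{s-star}

Fix $N\ge2$, angles $\te_1<\dots<\te_N<\te_{N+1}:=\te_1+2\pi$, and arbitrary $\tau_1,\dots,\tau_N\in\RR$. Let $\Gamma_j$ be the ray with polar angle $\te_j$, and let $\nu_j:=(\sin\te_j,-\cos\te_j)$ be its clockwise normal. Put $\II_j:=(\te_j,\te_{j+1})$, and let $\Omega_j$ be the sector $\{r>0,\ \te\in\II_j\}$. As in~\cite{FL}, the operator $\fD_N$ in $L^2(\RR^2,\CC^2)$ acts as $\cD$ in each sector. Its domain consists of all $u=\bigoplus_ju_j\in\bigoplus_jH^1(\Omega_j,\CC^2)$ whose traces satisfy
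\begin{equation}\label{e-bc}
-i(\sigma\cdot\nu_j)(u_{j-1}-u_j)=\tfrac12\tau_j\sigma_3(u_{j-1}+u_j)
\quad\text{on }\Gamma_j,\quad 1\le j\le N,
\end{equation}
where $u_0:=u_N$. Inner products are linear in the first entry.

Introduce the Hermitian involution
\[
\cS=\cS(\te):=\begin{pmatrix}0&e^{-i\te}\\e^{i\te}&0\end{pmatrix}.
\]
In polar coordinates,
\begin{equation}\label{e-polar}
\cD=-i\cS\Big(\partial_r+\frac{i\sigma_3\partial_\te}{r}\Big).
\end{equation}
Since $-i\sigma\cdot\nu_j=\sigma_3\cS(\te_j)$, condition \eqref{e-bc} says that for almost every $r$ the $2\pi$-periodic function $\f=u(r,\cdot)$ satisfies
\begin{equation}\label{e-bc2}
\big(2-\tau_j\cS(\te_j)\big)\f(\te_j-)=\big(2+\tau_j\cS(\te_j)\big)\f(\te_j+),\qquad 1\le j\le N.
\end{equation}
The spin-orbit operator in $L^2(\mathbb{S}^1,\CC^2)$ is
\[
J_N\f:=-i\sigma_3\f'+\tfrac12\f,\qquad
\dom J_N:=\Big\{\f\in\bigoplus_{j=1}^NH^1(\II_j,\CC^2):\ \text{\eqref{e-bc2} holds}\Big\}.
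\]

\subsection{The spin-orbit operator}
We work in an eigenframe of $\cS$. The vectors
\[
e_\pm(\te):=\frac1{\sqrt2}\begin{pmatrix}e^{-i\te/2}\\ \pm e^{i\te/2}\end{pmatrix}
\]
are orthonormal in $\CC^2$ and satisfy
\[
\cS e_\pm=\pm e_\pm,\qquad \sigma_3e_\pm=e_\mp,\qquad -i\sigma_3e_\pm'+\tfrac12e_\pm=0.
\]
Write $\f=fe_++ge_-$. Like the frame, $f$ and $g$ change sign under $\te\mapsto\te+2\pi$. With
\[
\alpha_j:=2+\tau_j,\qquad \beta_j:=2-\tau_j,
\]
condition \eqref{e-bc2} splits into
\begin{equation}\label{e-split}
\beta_jf(\te_j-)=\alpha_jf(\te_j+),\qquad \alpha_jg(\te_j-)=\beta_jg(\te_j+).
\end{equation}
Let $A$ and $B$ be the operators $-i\,d/d\te$ in $L^2(\te_1,\te_{N+1})$ on the antiperiodic, piecewise $H^1$ functions satisfying, respectively, the first and the second set of conditions in \eqref{e-split}. In the coordinates $(f,g)$ we then have
\begin{equation}\label{e-block}
J_N=\begin{pmatrix}0&B\\A&0\end{pmatrix},\qquad \cS=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
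\end{equation}
As $(\alpha_j,\beta_j)\ne(0,0)$, the boundary values of functions in $\dom A$ are exactly those of the form
\begin{equation}\label{e-x}
f(\te_j-)=\alpha_jx_j,\qquad f(\te_j+)=\beta_jx_j,\qquad x\in\CC^N.
\end{equation}

\begin{prop}\label{p-angular}
One has $B=A^*$, and $J_N$ is self-adjoint with compact resolvent. There are numbers $0\le\la_1\le\la_2\le\dots\to\infty$ and functions $\f_k$ with $J_N\f_k=\la_k\f_k$ and $J_N\cS\f_k=-\la_k\cS\f_k$, such that $\{\f_k,\cS\f_k\}_{k\ge1}$ is an orthonormal basis of $L^2(\mathbb{S}^1,\CC^2)$.
\end{prop}

\begin{proof}
Testing with $C_0^\infty(\II_j)$ shows that every $g\in\dom A^*$ is piecewise $H^1$ and that $A^*g=-ig'$. For $f\in\dom A$ and any antiperiodic, piecewise $H^1$ function $g$, the product $f\bar g$ is periodic. Integration by parts and \eqref{e-x} give
\[
\langle Af,g\rangle-\langle f,-ig'\rangle=-i\sum_{j=1}^Nx_j\,\overline{\big(\alpha_jg(\te_j-)-\beta_jg(\te_j+)\big)}.
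\]
Since $x$ is arbitrary, $A^*=B$. Exchanging $\alpha_j$ and $\beta_j$ gives $B^*=A$. By \eqref{e-block}, $J_N$ is self-adjoint and anticommutes with $\cS$. Its resolvent is compact because $H^1(\II_j)$ embeds compactly in $L^2(\II_j)$.

The derivative maps $\bigoplus_jH^1(\II_j)$ onto $L^2$ with an $N$-dimensional kernel, and $A$ is obtained by restricting to a closed subspace of codimension $N$. Hence $A$ has Fredholm index zero, that is, $\dim\ker A=\dim\ker B$. Take orthonormal bases $\{f_k\}$ and $\{g_k\}$ of these kernels and put $\f_k:=(f_ke_++g_ke_-)/\sqrt2$. These $\f_k$ and $\cS\f_k$ form an orthonormal basis of $\ker J_N$. Continue the sequence with any orthonormal eigenbasis of the positive spectral subspace of $J_N$, which $\cS$ maps onto the negative one.
\end{proof}

\begin{rem}
If all $\tau_j\ne\pm2$, the matrices in \eqref{e-bc2} are invertible, so an eigenfunction is determined by $\f(\te_1+)\in\CC^2$. All multiplicities are then at most two, and $\dim\ker J_N$, being even, is $0$ or $2$. This is \cite[Proposition~3.4]{FL}. \hfill$\diamondsuit$
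\end{rem}

\subsection{The half-line operators}
For $\la\in\RR$ let $t_\la:=\frac{d}{dr}-\frac{\la}{r}$, acting on distributions on $\RR_+$, and set
\begin{align*}
Y_\la&:=\{\psi\in L^2(\RR_+):\ t_\la\psi\in L^2(\RR_+)\},\\
X_\la&:=\{\psi\in Y_\la:\ (\la-\tfrac12)\psi/r\in L^2(\RR_+)\}.
\end{align*}
Thus $X_{1/2}=Y_{1/2}$. For $\la\neq1/2$ we have $X_\la=H_0^1(\RR_+)$. Indeed, an $H^1$ function with $\psi/r\in L^2$ vanishes at $0$, and the converse is Hardy's inequality $\|\psi/r\|\le2\|\psi'\|$ on $H^1_0(\RR_+)$. The half-line Dirac operators of~\cite{FL}, including the exceptional one at $\la=1/2$, are therefore
\[
\bd_\la:=\begin{pmatrix}0&-t_{-\la}\\t_\la&0\end{pmatrix},\qquad
\dom\bd_\la:=X_\la\oplus X_{-\la},\qquad \la\ge0.
\]

\begin{lem}\label{l-radial}
Let $\la\in\RR$. Every $\psi\in X_\la$ satisfies
\begin{equation}\label{e-norm}
\|t_\la\psi\|^2=\|t_{1/2}\psi\|^2+\|(\la-\tfrac12)\psi/r\|^2.
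\end{equation}
Moreover, $Y_\la=X_\la$ if $|\la|\ge1/2$, and $Y_\la=X_\la\dotplus\CC\,r^\la e^{-r}$ if $|\la|<1/2$.
\end{lem}

\begin{proof}
There is nothing to prove for $\la=1/2$, so let $\kappa:=\la-1/2\ne0$. The substitution $\psi(r)=\sqrt r\,y(\log r)$ gives
\[
\|\psi/r\|=\|y\|,\qquad \|t_{1/2}\psi\|=\|y'\|,\qquad \|t_\la\psi\|=\|y'-\kappa y\|,
\]
with $L^2(\RR)$ norms on the right. The map $y\mapsto y'-\kappa y$ has Fourier symbol $i\xi-\kappa$, and $|i\xi-\kappa|^2=\xi^2+\kappa^2$. This proves \eqref{e-norm}, and shows that the map takes $H^1(\RR)$ onto $L^2(\RR)$.

Given $\psi\in Y_\la$, we can thus solve $t_\la\psi_0=t_\la\psi$ with $\psi_0/r\in L^2(\RR_+)$, and then
\[
\psi=\psi_0+cr^\la\qquad\text{for some }c\in\CC.
\]
Note that $\psi\in X_\la$ as soon as $\psi/r\in L^2(0,1)$. For $\la>1/2$ this holds because $r^{\la-1}\in L^2(0,1)$. For $\la\le-1/2$ it holds because $\psi,\psi_0\in L^2(0,1)$ forces $c=0$. For $|\la|<1/2$, the function $h=r^\la e^{-r}$ satisfies $t_\la h=-h$ and lies in $Y_\la\setminus X_\la$, while $\psi-ch=\psi_0+cr^\la(1-e^{-r})$ lies in $X_\la$.
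\end{proof}

\begin{cor}\label{c-half}
The operator $\bd_\la$ is closed and symmetric, and $\bd_\la^*$ is the same expression on $Y_\la\oplus Y_{-\la}$. The deficiency indices are $(1,1)$ for $0\le\la<1/2$ and $(0,0)$ for $\la\ge1/2$.
\end{cor}

\begin{proof}
For $\mu\in\RR$, the operator $t_\mu$ is closed on $Y_\mu$, and by \eqref{e-norm} it is closed on $X_\mu$. Hence $\bd_\la$ is closed.

Let $\psi\in X_\mu$ and $\phi\in Y_{-\mu}$. Then $\psi/r\in L^2$ if $\mu\ne1/2$, and $\phi/r\in L^2$ if $\mu=1/2$ by Lemma~\ref{l-radial}. So both $\psi\bar\phi/r$ and
\begin{equation}\label{e-leibniz}
(\psi\bar\phi)'=(t_\mu\psi)\bar\phi+\psi\,\overline{t_{-\mu}\phi}
\end{equation}
are integrable. It follows that $\psi\bar\phi$ tends to zero at both ends of $\RR_+$, and that $\langle t_\mu\psi,\phi\rangle=-\langle\psi,t_{-\mu}\phi\rangle$. Taking $\mu=\pm\la$, we see that $\bd_\la^*$ extends the stated expression on $Y_\la\oplus Y_{-\la}$. Testing with $C_0^\infty(\RR_+)$ gives the reverse inclusion.

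The deficiency indices are equal because $\bd_\la$ commutes with complex conjugation. Their sum is $\dim(\dom\bd_\la^*/\dom\bd_\la)$, which by Lemma~\ref{l-radial} is $2$ for $\la<1/2$ and $0$ otherwise.
\end{proof}

\subsection{Orthogonal decomposition}
Fix any basis as in Proposition~\ref{p-angular}. For $k\ge1$ put $\f_{-k}:=-i\cS\f_k$ and $\la_{-k}:=-\la_k$, so that $\{\f_k\}_{k\ne0}$ is an orthonormal eigenbasis of $J_N$. The expansion
\[
u(r,\te)=r^{-1/2}\sum_{k\ne0}\psi_k(r)\f_k(\te),\qquad
\psi_k(r):=\sqrt r\,\langle u(r,\cdot),\f_k\rangle,
\]
defines a unitary operator
\[
W\colon L^2(\RR^2,\CC^2)\to\bigoplus_{k\ge1}L^2(\RR_+,\CC^2),\qquad
Wu:=\big((\psi_k,\psi_{-k})^\top\big)_{k\ge1}.
\]
Its components are the maps used in \cite[Theorem~3.7]{FL}.

\begin{theo}\label{t-main}
For all angles and all real strengths $\tau_j$,
\[
W\fD_NW^{-1}=\bigoplus_{k\ge1}\bd_{\la_k},
\]
with equality of domains. In particular, $L^2(\RR_+;r\,dr)\otimes\operatorname{span}\{\f_k,\cS\f_k\}$ reduces $\fD_N$, and the corresponding part is unitarily equivalent to $\bd_{\la_k}$. The operator $\fD_N$ is densely defined, closed and symmetric, and both of its deficiency indices equal
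\[
n:=\#\{k\ge1:\ \la_k<1/2\}=\frac12\sum_{|\la|<1/2}\dim\ker(J_N-\la).
\]
\end{theo}

\begin{proof}
In each sector $|\nabla u|^2=|\partial_ru|^2+r^{-2}|\partial_\te u|^2$. On the rectangles $(a,b)\times\II_j$ with $0<a<b<\infty$, weak $\te$-derivatives and traces on the sides $\te=\text{const}$ can be computed slice by slice, by Fubini's theorem. Hence $u\in L^2(\RR^2,\CC^2)$ belongs to $\dom\fD_N$ if and only if
\begin{itemize}
\item[(a)] the sectorwise derivative $\partial_ru$ belongs to $L^2(\RR^2,\CC^2)$;
\item[(b)] $u(r,\cdot)\in\dom J_N$ for almost every $r$, and $r^{-1}(J_N-\frac12)u=-ir^{-1}\sigma_3\partial_\te u$ belongs to $L^2(\RR^2,\CC^2)$.
\end{itemize}
The weak derivative $\partial_r$ can be computed coefficient by coefficient, since its defining identity, tested on products $\chi(r)\f(\te)$, is continuous in $\f$ for the $L^2$ norm. Also $(r^{-1/2}\psi)'=r^{-1/2}t_{1/2}\psi$. By Parseval's identity and the spectral theorem for $J_N$, conditions (a) and (b) are therefore equivalent to
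\[
\sum_{k\ne0}\|t_{1/2}\psi_k\|^2<\infty\qquad\text{and}\qquad
\sum_{k\ne0}\|(\la_k-\tfrac12)\psi_k/r\|^2<\infty,
\]
respectively. The two terms with index $k$ are finite exactly when $\psi_k\in X_{\la_k}$, and by \eqref{e-norm} they then add up to $\|t_{\la_k}\psi_k\|^2$. So $u\in\dom\fD_N$ if and only if $Wu\in\dom\bigoplus_k\bd_{\la_k}$.

For such $u$, formula \eqref{e-polar} gives
\begin{align*}
\fD_Nu&=-i\cS\,r^{-1/2}\sum_{k\ne0}(t_{\la_k}\psi_k)\f_k\\
&=r^{-1/2}\sum_{k\ge1}\big[-(t_{-\la_k}\psi_{-k})\f_k+(t_{\la_k}\psi_k)\f_{-k}\big].
\end{align*}
This is the asserted decomposition. The remaining statements follow from Corollary~\ref{c-half}, since deficiency indices add under orthogonal sums.
\end{proof}

\section{A matrix condition for the deficiency indices}\label{s-matrix}

The number $n$ can be found without computing any eigenvalue of $J_N$. Let $\gamma_j:=|\II_j|/2\in(0,\pi)$, and define a Hermitian form on $\CC^N$ by
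\begin{equation}\label{e-Q}
Q(x):=\sum_{j=1}^N\frac{\big(\beta_j^2|x_j|^2+\alpha_{j+1}^2|x_{j+1}|^2\big)\cos\gamma_j-2\beta_j\alpha_{j+1}\re(x_j\bar x_{j+1})}{\sin\gamma_j},
\end{equation}
where $\alpha_{N+1}:=\alpha_1$ and $x_{N+1}:=-x_1$. We identify $Q$ with its matrix.

\begin{prop}\label{p-matrix}
The deficiency index $n$ is the number of negative eigenvalues of $Q$, counted with multiplicity. In particular, $n\le N$.
\end{prop}

\begin{proof}
The functions $(\f_k+\cS\f_k)/\sqrt2$, $k\ge1$, form an orthonormal basis of $\ker(\cS-1)$, on which $J_N^2$ acts as $A^*A$. So the eigenvalues of $A^*A$ are $\la_k^2$, $k\ge1$. By the min-max principle, $n$ is the largest dimension of a subspace of $\dom A$ on which
\[
q(f):=\|f'\|^2-\tfrac14\|f\|^2
\]
is negative definite. Since $|\II_j|<2\pi$, the form $q$ is nonnegative on $H_0^1(\II_j)$, and there is a unique $f_x$ with boundary values \eqref{e-x} that solves $f_x''+f_x/4=0$ on every $\II_j$. Explicitly,
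\[
f_x(\te_j+2s)=\frac{\beta_jx_j\sin(\gamma_j-s)+\alpha_{j+1}x_{j+1}\sin s}{\sin\gamma_j},\qquad 0<s<\gamma_j.
\]
Integration by parts gives $q(f_x)=\sum_j[f_x'\bar f_x]_{\te_j+}^{\te_{j+1}-}=Q(x)/2$. It also gives $q(f)=q(f_x)+q(f-f_x)\ge Q(x)/2$ for every $f$ with the same boundary values. Hence $q$ and $Q$ have negative subspaces of the same maximal dimension.
\end{proof}

\begin{cor}\label{c-bound}
One has $n\le\lceil N/2\rceil$. For every $N\ge2$, equality holds for some configuration with all $\tau_j\ne\pm2$.
\end{cor}

\begin{proof}
Relabel the rays cyclically so that $\II_1$ is a longest interval. Then $\cot\gamma_j\ge0$ for $j\ge2$. Changing the signs of all $\tau_j$ exchanges $A$ and $B$, and so preserves $n$. We may therefore assume $\tau_1\ge0$, that is, $\alpha_1^2\ge\beta_1^2$.

The $j$th diagonal entry of $Q$ is $\alpha_j^2\cot\gamma_{j-1}+\beta_j^2\cot\gamma_j$, where $\gamma_0:=\gamma_N$. It is nonnegative for $j\ge3$. For $j=1$ it is at least $\beta_1^2(\cot\gamma_N+\cot\gamma_1)$, which is nonnegative because $\gamma_N+\gamma_1\le\pi$. No two of the $\lfloor N/2\rfloor$ odd indices $j<N$ are cyclic neighbours. Thus $Q\ge0$ on the vectors supported on these indices, and the bound follows.

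For equality, take $\tau_j=2(-1)^j$ and $\gamma_N>\pi/2$. The summands in \eqref{e-Q} with even $j$ vanish. A summand with odd $j<N$ involves only $x_j$ and $x_{j+1}$, and is negative at $x_j=x_{j+1}=1$. If $N$ is odd, the last summand is $16|x_N|^2\cot\gamma_N$, which is negative for $x_N\ne0$. Hence $Q$ has $\lceil N/2\rceil$ negative eigenvalues. They remain negative under small changes of the $\tau_j$.
\end{proof}

\subsection{Example: the broken line}
Let $N=2$, $\gamma_1=\omega$ and $\gamma_2=\pi-\omega$. Then
\[
\frac{\sin\omega}{4}\,Q=\begin{pmatrix}-2\tau_1\cos\omega&\tau_1-\tau_2\\ \tau_1-\tau_2&2\tau_2\cos\omega\end{pmatrix},
\]
and this matrix has determinant $-(\tau_1+\tau_2)^2\cos^2\omega-(\tau_1-\tau_2)^2\sin^2\omega$. So $n=1$, unless $\tau_1=\tau_2$ and $\tau_1\cos\omega=0$, in which case $Q=0$ and $\fD_2$ is self-adjoint. This extends \cite[Corollary~2.16]{FL} to all pairs of strengths.

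\subsection{Example: symmetric star-graphs with equal strengths}
Let $\gamma_j=\pi/N$ and $\tau_j=\tau$ for all $j$. The vectors $x_j=e^{i(2m+1)\pi j/N}$, $0\le m<N$, diagonalize $Q$. Up to a positive factor, the eigenvalues are
\[
(4+\tau^2)\cos\frac\pi N-(4-\tau^2)\cos\frac{(2m+1)\pi}{N}.
\]
Only the one with $2m+1=N$ can be negative. Thus $n=1$ if $N$ is odd and $|\tau|>2\cot\frac{\pi}{2N}$, and $n=0$ otherwise. For $N=3$ this is the threshold $2\sqrt3$ of \cite[Corollary~3.13]{FL}.

\subsection{Example: six edges}
Let $N=6$, $\gamma_j=\pi/6$ and $(\tau_j)=(1,-1,1,1,-1,1)$. The two subspaces $x_{j+3}=\pm ix_j$ reduce $Q$, and on them $Q/2$ acts as $5\sqrt3-C_\pm$, where
\[
C_\pm=\begin{pmatrix}0&1&\mp3i\\1&0&9\\ \pm3i&9&0\end{pmatrix}.
\]
Both matrices have eigenvalues $0$, $\sqrt{91}$ and $-\sqrt{91}$. Since $75<91$, the deficiency indices are $(2,2)$, as found numerically in~\cite{FL}.

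\section{Description of the self-adjoint extensions}\label{s-ext}

Assume $n\ge1$, and put $w_k:=r^{\la_k-1/2}e^{-r}\f_k(\te)$ for $1\le|k|\le n$. By Theorem~\ref{t-main}, Corollary~\ref{c-half} and Lemma~\ref{l-radial}, the adjoint $\fD_N^*$ acts as $\cD$ in each sector, and its domain consists of the functions
\begin{equation}\label{e-adj}
u=v+\sum_{k=1}^n(a_kw_k+b_kw_{-k}),\qquad v\in\dom\fD_N,\quad a,b\in\CC^n.
\end{equation}
This representation is unique.

\begin{theo}\label{t-ext}
The self-adjoint extensions of $\fD_N$ are parametrized bijectively by the unitary $n\times n$ matrices $U$. The extension $\fD_N^U$ is the restriction of $\fD_N^*$ to the functions \eqref{e-adj} with $a-ib=U(a+ib)$.
\end{theo}

\begin{proof}
Let $u$ and $\tilde u$ be as in \eqref{e-adj}. Their components in $\dom\fD_N$ do not contribute to the boundary form. Integrating \eqref{e-leibniz} with $\psi=r^{\la_k}e^{-r}$ and $\phi=r^{-\la_k}e^{-r}$, we obtain
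\begin{align*}
\langle\fD_N^*u,\tilde u\rangle-\langle u,\fD_N^*\tilde u\rangle
&=\langle b,\tilde a\rangle-\langle a,\tilde b\rangle\\
&=\frac1{2i}\big(\langle a+ib,\tilde a+i\tilde b\rangle-\langle a-ib,\tilde a-i\tilde b\rangle\big).
\end{align*}
Self-adjoint extensions correspond to the subspaces of $\CC^{2n}$ that equal their own orthogonal complement for this form. These are the graphs of the unitary maps $a+ib\mapsto a-ib$.
\end{proof}

\begin{rem}
The modified Bessel functions satisfy $K_{-\nu}=K_\nu$ and $t_\la(\sqrt rK_{\la-1/2})=-\sqrt rK_{\la+1/2}$. Hence the square-integrable functions
\[
K_{\la_k-1/2}(r)\f_k\pm K_{\la_k+1/2}(r)\cS\f_k,\qquad 1\le k\le n,
\]
lie in $\ker(\fD_N^*\mp i)$, and by Theorem~\ref{t-main} they form an orthogonal basis of it. After normalization, von Neumann's formula gives the extensions in the form used in \cite[Theorem~4.2]{FL}. \hfill$\diamondsuit$
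\end{rem}

The choice $U=I$ means $b=0$, and it gives the distinguished extension of \cite[Theorem~4.4]{FL}. As in~\cite{LO,FL}, regularity is tested with the Sobolev embeddings $H^{1/2}(\Omega_j)\subset L^4(\Omega_j)$ and $W^{1,2/(2-s)}(\Omega_j)\subset H^s(\Omega_j)$ for $0<s<1$; see \cite[Section~1.4]{G}.

\begin{theo}
If $0\notin\sigma(J_N)$, then $\dom\fD_N^I\subset\bigoplus_jH^s(\Omega_j,\CC^2)$ for every $s<1/2+\la_1$, and $\fD_N^I$ is the only self-adjoint extension with domain in $\bigoplus_jH^{1/2}(\Omega_j,\CC^2)$. If $0\in\sigma(J_N)$, no self-adjoint extension has its domain in that space.
\end{theo}

\begin{proof}
Suppose that the function \eqref{e-adj} is in $H^{1/2}$ on each sector. Then $u-v\in L^4(\RR^2,\CC^2)$, so by H\"older's inequality each $\langle(u-v)(r,\cdot),\f_k\rangle$ lies in $L^4(\RR_+;r\,dr)$. The function $r^{\la-1/2}e^{-r}$ belongs to this space only for $\la>0$. Hence $b=0$, and also $a_1=0$ if $\la_1=0$. A self-adjoint extension with domain in $\bigoplus_jH^{1/2}(\Omega_j,\CC^2)$ is thus contained in $\fD_N^I$, and so equals it. This is impossible when $\la_1=0$, since $w_1\in\dom\fD_N^I$.

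Now let $\la_1>0$ and $0<s<1/2+\la_1$. For $1\le k\le n$, the functions $\f_k$ and $\f_k'$ are bounded on each $\II_j$, so in each sector
\[
|w_k|+|\nabla w_k|\le Cr^{\la_k-3/2}(1+r)e^{-r}.
\]
The right-hand side lies in $L^{2/(2-s)}(\RR^2)$ because $s<1/2+\la_k$. Therefore $w_k\in H^s(\Omega_j,\CC^2)$, which proves the claimed inclusion.
\end{proof}

\end{document}
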